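\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
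\newcommand{\cT}{\mathcal{T}}
\newcommand{\mfm}{\mathfrak{m}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

\title{Eventual Nonstandard Koszulness Fails in Three Variables and for Almost All Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Very positive embeddings of a projective variety tend to have simple equations, and high Veronese subrings tend to be simpler than the ring they come from. For a finitely generated standard graded algebra $A$ over a field $\KK$, Backelin showed that $A^{(e)}=\bigoplus_k A_{ek}$ is Koszul once $e$ is large \cite{Bac86}. Eisenbud, Reeves, and Totaro obtained a quadratic Gr\"obner basis when $\KK$ is infinite \cite{ERT94}.

The corresponding notion for other gradings is due to Herzog, Reiner, and Welker \cite{HRW98}. A positively graded algebra with homogeneous maximal ideal $\mfm$ is \emph{nonstandard Koszul} if its tangent cone $\gr_\mfm=\bigoplus_k\mfm^k/\mfm^{k+1}$ is Koszul. Throughout, $\KK$ is any field and $S=\KK[x_1,\dots,x_n]$ has weights $\deg(x_i)=w_i\geq1$. Davis, Erman, and Martinova proposed the following.

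\begin{conjecture}[{\cite[Conjecture~1.5]{DM25}}]\label{con}
The ring $S^{(e)}$ is nonstandard Koszul for all $e\gg0$.
\end{conjecture}

Call $\ww=(w_1,\dots,w_n)$ \emph{good} if the conjecture holds for it, and \emph{bad} otherwise. The following was known.
\begin{enumerate}
\item Every $\ww$ is good when $n\leq2$ \cite[Proposition~5.3]{HRW98}; see also \cite{CFH26}.
\item For $n=3$ there are failures in individual degrees, such as $\ww=(3,4,5)$ and $e=15$ \cite[Remark~1.6]{DM25}, \cite[Proposition~4.3]{CFH26}.
\item Bruce showed that $(1,4,7,9)$ is bad, deduced that bad vectors exist for every $n\geq4$, and proved that the primitive bad vectors have lower density at least $3/(40\pi^2)$ in $\ZZ_{\geq1}^4$ \cite{Bru26}.
\end{enumerate}
Bruce left open the case $n=3$, and the case of \emph{divisible} weights $1=w_1\mid w_2\mid\cdots\mid w_n$ in the sense of \cite{BR26}. She showed that her obstruction cannot give a counterexample in either. Our first result settles both.

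\begin{theoremalpha}\label{thm:A}
Conjecture~\ref{con} fails for every $n\geq3$, even for divisible weights. More precisely:
\begin{enumerate}
\item For coprime $a,b\geq1$, the triple $(a,b,2a+2b)$ is good if and only if $a+b$ is a prime or a power of two. In particular $(1,5,12)$ is bad.
\item Every triple with entries at most $11$ is good.
\item The divisible triple $(1,5,75)$ is bad.
\end{enumerate}
\end{theoremalpha}

Like Bruce, we find a minimal cubic equation of the tangent cone. Her cubics involve only monomials of degree $e$, while ours involve generators of $S^{(e)}$ of several degrees.

\begin{example}
Let $\ww=(1,5,12)$ and $e=12t+3$ with $t\geq2$. The monomials
\[
g_1=x_1^3x_3^t,\qquad g_2=x_2^3x_3^{t-1},\qquad g_3=x_3^{4t+1},\qquad f=x_1x_2x_3^{2t}
\]
have degrees $e,e,4e,2e$ and satisfy $g_1g_2g_3=f^3$. No product $g_ig_j$ with $i\neq j$ has a second factorization in $S^{(e)}$, so the quadrics of the tangent cone do not generate this relation.
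\end{example}

To prove that a triple is good we need a converse. Let $H$ be a positive normal affine semigroup of rank three. Its \emph{sail} $\Sigma$ is the union of the bounded faces of $\conv(H\setminus\{0\})$. An \emph{obstructing triangle} is a set of three vertices of $\Sigma$ with two properties: any two of them are the only lattice points on an edge of $\Sigma$, and the interior of the cone they span contains a lattice point of $\Sigma$.

\begin{theoremalpha}\label{thm:B}
For such $H$, the following are equivalent.
\begin{enumerate}
\item The ideal of $\gr_\mfm\KK[H]$ has a quadratic Gr\"obner basis.
\item $\KK[H]$ is nonstandard Koszul.
\item The ideal of $\gr_\mfm\KK[H]$ is generated by quadrics.
\item The sail of $H$ has no obstructing triangle.
\end{enumerate}
\end{theoremalpha}

For the cone over a lattice polygon this recovers theorems of Koelman \cite{Koe93} and of Bruns, Gubeladze, and Trung \cite{BGT97}. Applied to $S^{(e)}=\KK[H_e]$, where $H_e=\{\alpha\in\NN^n: e\mid\ww\cdot\alpha\}$, it leads to a finite test that decides the conjecture for any triple.

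\begin{corollaryalpha}\label{cor:C}
Let $n=3$ and $W=w_1+w_2+w_3$. If $S^{(e)}$ is not nonstandard Koszul for some $e\geq12W^2$, then for some $i$ the same is true of every $e'\geq12W^2$ with $e'\equiv e\pmod{w_i}$. Hence $\ww$ is good if and only if the sail of $H_e$ has no obstructing triangle for $12W^2\leq e<12W^2+\max_i w_i$.
\end{corollaryalpha}

Good triples turn out to be very special. A \emph{relation} on $\ww$ is a nonzero integer vector orthogonal to $\ww$, and its \emph{height} is the largest absolute value of an entry. Put $\cC=\{0,1,2,3,4,6\}$.

\begin{theoremalpha}\label{thm:D}
Let $n=3$.
\begin{enumerate}
\item All but finitely many primitive good triples have a relation whose entries lie in $\pm\cC$.
\item Suppose that, in some order, $pw_1+qw_2=sw_3$ with $p\in\{0,1\}$, $q,s\in\{1,2,3,4,6\}$, and $\min\{q,s\}\leq2$. Then $\ww$ is good.
\end{enumerate}
\end{theoremalpha}

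By (2), the triple $(a,qa,b)$ is good for all $a,b$ when $q\in\{1,2,3,4,6\}$, so the set $\cC$ in (1) cannot be made smaller. Three-term arithmetic progressions, including $(3,4,5)$, are also good. The two parts together show that, with finitely many exceptions, a divisible triple $(1,a,ab)$ is good exactly when $a\in\cC$ or $b\in\cC$.

Finally, we find the order of magnitude of the number of good vectors in any number of variables.

\begin{theoremalpha}\label{thm:E}
Let $n\geq3$.
\begin{enumerate}
\item The good vectors lie in finitely many two-dimensional subspaces of $\RR^n$, and
\[
N^2\leq\#\{\ww\in[1,N]^n:\ww\text{ is good}\}\leq C_nN^2
\]
for all integers $N\geq1$, where $C_n$ depends only on $n$.
\item The number of distinct entries of a good vector is bounded independently of $n$.
\item For every $\delta>0$ there is $D(\delta)$ with the following property. If some three of the weights have no relation of height at most $D(\delta)$, then the set of $e$ for which $S^{(e)}$ is nonstandard Koszul has upper density at most $\delta$.
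\end{enumerate}
\end{theoremalpha}

Thus the density that Bruce bounded below by $3/(40\pi^2)\approx0.0076$ equals $1/\zeta(4)\approx0.924$, the density of all primitive vectors. By (3), for typical weights most Veronese subrings are not nonstandard Koszul.

Some questions remain. Our proof does not bound the exceptional set in Theorem~\ref{thm:D}(1) explicitly. Corollary~\ref{cor:C} decides each triple, but we do not list all good triples in closed form, and Theorem~\ref{thm:A}(1) shows that such a list must involve primality. For $n\geq4$ we have no exact criterion. Testing triples is not enough, since every triple taken from $(1,4,7,9)$ is good.

\section{The Combinatorial Construction}

Let $H$ be a positive affine semigroup. A \emph{decomposition} of $h\in H$ is an unordered expression of $h$ as a sum of nonzero elements, and $\ord(h)$ is the largest possible number of terms. Let $\Gamma$ be the set of elements of order one, and write $\gr_\mfm\KK[H]=R/J$ with $R=\KK[T_h:h\in\Gamma]$. The component of $R/J$ of multidegree $h$ is one-dimensional. A monomial of multidegree $h$ maps to its basis vector if it has degree $\ord(h)$, and to zero otherwise. Hence, for any monomial order,
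\begin{equation}\label{eq:std}
\text{the standard monomial of multidegree $h$ is the smallest one of degree $\ord(h)$.}
\end{equation}
The ideal $J$ has a quadratic Gr\"obner basis for this order exactly when every monomial whose quadratic divisors are standard is itself standard.

We say that three distinct nonzero elements $\uu^1,\uu^2,\uu^3$ of a semigroup form a \emph{cubic obstruction} if
\begin{enumerate}
\item[(a)] for $i\neq j$, the only decomposition of $\uu^i+\uu^j$ with at least two terms is the given one, and
\item[(b)] $\uu^1+\uu^2+\uu^3$ has a second decomposition with at least three terms.
\end{enumerate}
We write $u^i_j$ for the $j$-th coordinate of $\uu^i$. The next lemma adapts \cite[Lemma~2.1]{Bru26}.

\begin{lemma}\label{lem:cubic}
If $H$ contains a cubic obstruction, then $J$ has a minimal cubic generator. In particular, $\KK[H]$ is not nonstandard Koszul.
\end{lemma}

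\begin{proof}
By (a), each $\uu^i$ lies in $\Gamma$; call its variable $T_i$. Also $T_iT_j$ is the only monomial of its multidegree for $i\neq j$, so it occurs in no element of $J$. Therefore $T_1T_2T_3$ occurs in no element of $R_1J_2$. It does occur in an element of $J_3$. Indeed, it lies in $J$ if $\uu^1+\uu^2+\uu^3$ has order at least four, and otherwise (b) gives a binomial in $J$ that involves it. Since $J_1=0$ and Koszul algebras are quadratic, the lemma follows.
\end{proof}

An obstruction for three of the variables remains one when further variables are added, so a vector containing a bad triple of this kind is bad. We look for obstructions near the $x_3$-axis. The \emph{level} of $\alpha$ is $\kappa(\alpha)=\ww\cdot\alpha/e$. For $\epsilon\in\ZZ/w_3$ put
\[
L_\epsilon=\{(\alpha_1,\alpha_2,k)\in\ZZ^3: w_1\alpha_1+w_2\alpha_2\equiv k\epsilon \pmod{w_3}\},\qquad
N_\epsilon=L_\epsilon\cap(\NN^2\times\ZZ_{\geq1}).
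\]
Let $e\equiv\epsilon\pmod{w_3}$. The map $\alpha\mapsto(\alpha_1,\alpha_2,\kappa(\alpha))$ identifies the nonzero elements of $H_e$ supported on the first three coordinates with the elements of $N_\epsilon$ satisfying $w_1\alpha_1+w_2\alpha_2\leq ke$.

\begin{lemma}\label{lem:local}
Let $\uu^1,\uu^2,\uu^3\in N_\epsilon$ have sum $(s_1,s_2,s_3)$. Suppose $e\equiv\epsilon\pmod{w_3}$ and $e\geq w_1s_1+w_2s_2$. Then they form a cubic obstruction in $N_\epsilon$ if and only if they form one in $H_e$.
\end{lemma}

\begin{proof}
Every element of $N_\epsilon$ with $\alpha_1\leq s_1$ and $\alpha_2\leq s_2$ comes from $H_e$. So the decompositions in (a) and (b) are the same in both semigroups.
\end{proof}

Thus one obstruction in one $N_\epsilon$ makes $\ww$ bad. The next lemma gives a supply of obstructions that is stable under perturbation of the lattice. Related lattice points in triangular faces of sails appear in German's work on relative minima \cite{Ger06}.

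\begin{lemma}\label{lem:config}
Let $L\subset\RR^3$ be a lattice and $N=\{\lambda\in L:\lambda_1,\lambda_2\geq0,\ \lambda_3>0\}$. Suppose $L$ is generated by $\uu^1,\uu^2,\uu^3,\cc\in N$, where $\uu^1+\uu^2+\uu^3=j\cc$ for an integer $j\geq3$, and
\begin{equation}\label{eq:config}
u^2_1+u^3_1<c_1,\qquad u^1_2+u^3_2<c_2,\qquad u^1_3+u^2_3\leq c_3.
\end{equation}
Then $\uu^1,\uu^2,\uu^3$ form a cubic obstruction in $N$.
\end{lemma}

\begin{proof}
The hypotheses give $u^l_l\geq2c_l>0$, and $u^i_l<c_l$ for $i\neq l$. So the four vectors are distinct and (b) holds.

Let $\lambda\in N$ be a term in a decomposition of $\uu^i+\uu^{i'}$, where $i\neq i'$. Write $\lambda=\sum a_l\uu^l-t\cc$ with integer coefficients and $\min_l a_l=0$. We claim that $t\leq0$. Suppose $t\geq1$. If every $a_l$ were at most $t$, then \eqref{eq:config}, applied in a coordinate $l$ with $a_l=0$, would give $\lambda\notin N$. Hence $a_l\geq t+1$ for some $l$, and
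\[
\lambda_l\geq(t+1)u^l_l-tc_l\geq u^l_l+c_l>u^i_l+u^{i'}_l,
\]
which is impossible.

So every term of the decomposition is a nonnegative integer combination of $\uu^1,\uu^2,\uu^3,\cc$. The integer relations among these four vectors are the multiples of $(1,1,1,-j)$. Hence $\uu^i+\uu^{i'}$ has only one expression as such a combination, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}: the bad triples]
For $\ww=(1,5,75)$ take $\epsilon=63$ and
\[
\uu^1=(3,0,6),\qquad\uu^2=(0,3,5),\qquad\uu^3=(0,0,25),\qquad\cc=(1,1,12).
\]
These lie in $L_{63}$, and they generate it because $\det(\uu^1,\uu^2,\cc)=75$. Lemma~\ref{lem:config} applies with $j=3$. By Lemmas~\ref{lem:cubic} and~\ref{lem:local}, $S^{(e)}$ is not nonstandard Koszul for any $e\equiv63\pmod{75}$. The same holds for $(1,5,75,\dots,75)$ and every $n\geq3$.

Now let $\ww=(a,b,2a+2b)$, where $a+b$ is neither a prime nor a power of two. Write $a+b=rs$ with $r\geq3$ odd and $s\geq2$. We may assume $a$ is odd. Then $a$ is a unit modulo $2rs$ and $b\equiv a(rs-1)$. For $\epsilon=ra$, the lattice $L_\epsilon$ is therefore given by
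\[
r\mid\alpha_1-\alpha_2,\qquad k\equiv(\alpha_1-\alpha_2)/r+s\alpha_2\pmod{2s}.
\]
Put $\uu^1=(r,0,1)$, $\uu^2=(0,r,s-1)$, and $\uu^3=(0,0,2s)$. The elements of $N_\epsilon$ with $\alpha_2=0$ and $\alpha_1\leq r$ have the form $t\uu^3$ or $\uu^1+t\uu^3$ with $t\geq0$. This gives (a) for $\uu^1+\uu^3$, and the same argument treats $\uu^2+\uu^3$. A term in a nontrivial decomposition of $\uu^1+\uu^2=(r,r,s)$ has level less than $s$. It cannot have $\alpha_1=\alpha_2$, so it is $\uu^1$ or $\uu^2$. Finally,
\[
\uu^1+\uu^2+\uu^3=(1,1,s)+(1,1,s)+(r-2,r-2,s)
\]
gives (b). Hence $\ww$ is bad.
\end{proof}

\section{A Criterion in Dimension Three}

Let $H=L\cap C$, where $L\subset\RR^3$ is a lattice and $C$ is a pointed rational cone of dimension three. Each facet of $\conv(H\setminus\{0\})$ either lies in a facet of $C$, or is bounded and has an equation $\lambda=1$ with $\lambda$ linear. Let $\ell$ be the minimum of these forms $\lambda$. Then $\ell$ is concave and homogeneous on $C$, we have $\ell\geq1$ on $H\setminus\{0\}$, and $\Sigma=\{x\in C:\ell(x)=1\}$. In particular $\ord(h)\leq\ell(h)$. Radial projection identifies $\Sigma$ with a polygonal cross-section of $C$, and we use planar language accordingly.

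A \emph{triangulation} will always mean a triangulation of $\Sigma$ that refines its faces and has all of $\Sigma\cap L$ as its vertex set. An edge is \emph{flexible} if it is not contained in an edge of $\Sigma$. A \emph{missing triangle} consists of three pairwise adjacent vertices that do not form a triangle of the triangulation; it then has a vertex in its interior.

We extend any function $\psi$ on the vertices linearly over the cone on each triangle. The triangulation is \emph{regular} if some $\psi$ bends strictly upward across every interior edge. Such a $\psi$ is convex, and its domains of linearity are the cones on the triangles. It is enough to check the flexible edges, because subtracting a large multiple of $\ell$ corrects the others. Regular triangulations exist: use a small generic perturbation of the heights $|v|^2$ on each face.

The first lemma is a variant of the usual passage from triangulations to initial ideals \cite[Chapter~8]{Stu96}.

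\begin{lemma}\label{lem:flag}
We have $\ord(h)=\lfloor\ell(h)\rfloor$ for all $h\in H$. If $\Sigma$ has a regular triangulation with no missing triangle, then $J$ has a quadratic Gr\"obner basis.
\end{lemma}

\begin{proof}
Fix a triangulation and a triangle $xyz$ of it. Call a nonzero lattice point $\beta$ of $[0,1)x+[0,1)y+[0,1)z$ a \emph{box point}. The lattice triangle $0yz$ has no further lattice points, so $y,z$ is a basis for the lattice in its plane, and likewise for the other two edges. Hence $\beta$ and $x+y+z-\beta$ both lie in the interior of the cone on $xyz$. Neither lies on $\Sigma$, so $1<\ell(\beta)<2$.

Each $h\in H$ is uniquely a sum of vertices of one triangle and at most one box point of that triangle. Call this decomposition \emph{canonical}. It has $\lfloor\ell(h)\rfloor$ terms. This proves the first claim and shows that $\Gamma$ consists of the vertices and the box points.

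Now let $\psi$ show that the triangulation is regular. Order the monomials of $R$ first by degree, then by the weight that gives $T_h$ the value $\psi(h)$, then by the number of box points, breaking ties with any monomial order. A decomposition of $h$ has weight at least $\psi(h)$, with equality exactly when its terms lie in the cone on one triangle. Among such decompositions into elements of $\Gamma$, only the canonical one has fewer than two box points. By \eqref{eq:std}, the standard monomials are the canonical ones.

Suppose there is no missing triangle, and consider a monomial whose quadratic divisors are canonical. It involves at most one box point. If it involves one, all its vertices belong to the triangle of that box point. Otherwise its vertices are pairwise adjacent. There are at most three of them, since among four one would lie inside the triangle on the others. So they lie in a single triangle. In both cases the monomial is canonical.
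\end{proof}

Edge flips are used to remove separating triangles from plane triangulations in \cite{MNO03}. Here we must also keep the edges straight and the triangulation regular.

\begin{lemma}\label{lem:flip}
If $\Sigma$ has no obstructing triangle, then it has a regular triangulation with no missing triangle.
\end{lemma}

\begin{proof}
Choose a regular triangulation $\cT$ with as few missing triangles as possible. Suppose it has one, and let $\Delta=xyz$ be one that is maximal under inclusion. Then
\begin{equation}\label{eq:max}
\text{no vertex outside $\Delta$ is adjacent to all of $x,y,z$.}
\end{equation}
Otherwise one of the four vertices would lie inside the triangle on the other three, and that would be a larger missing triangle.

Some side of $\Delta$ is flexible. If not, $x,y,z$ would each lie on two different edges of $\Sigma$, the three sides would be whole edges of $\Sigma$, and $\Delta$ would be obstructing. Each flexible side $E$ lies in two triangles of $\cT$. Their remaining vertices are a point $a_E$ in the interior of $\Delta$ and a point $d_E$ outside $\Delta$. By \eqref{eq:max}, the $d_E$ are distinct.

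Let $\psi$ show that $\cT$ is regular. After subtracting a linear function, $\psi$ vanishes at $x,y,z$ and is negative in the interior of $\Delta$. For $t\geq1$, define $\psi_t$ by multiplying the values at the interior vertices of $\Delta$ by $t$. Then $\psi_t$ bends strictly upward across every interior edge of $\cT$ except possibly the sides of $\Delta$. Across a flexible side $E$, the bend is a positive linear combination of $t\psi(a_E)$ and $\psi(d_E)$. It decreases with $t$ and vanishes at a unique $t_E>1$. By perturbing the values $\psi(d_E)$, we may assume that the $t_E$ are distinct. Say $E=yz$ has the smallest, and write $a=a_E$ and $d=d_E$.

For large $M$, the function $\psi^*=\psi_{t_E}-M\ell$ is convex and bends strictly across every interior edge except $yz$. Its domains of linearity are the quadrilateral $Q=aydz$ and the remaining triangles of $\cT$. These domains are convex and meet along common faces. If $Q$ had a straight angle at $y$, the triangle on the other side of $ay$ would meet $Q$ in only part of its side $ad$, which is impossible. The same holds at $z$, so $Q$ is strictly convex. It lies in one face of $\Sigma$, since $yz$ is flexible. Lowering $\psi^*(a)$ slightly now shows that replacing $yz$ by $ad$ gives a regular triangulation.

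This flip destroys $\Delta$. A new missing triangle would contain $ad$. Its third vertex would be adjacent in $\cT$ to both $a$ and $d$, so it would be one of $x,y,z$. But $ady$ and $adz$ are triangles of the new triangulation, and $x$ is excluded by \eqref{eq:max}. So the number of missing triangles has dropped, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are standard; see \cite{CDR13}. Lemmas~\ref{lem:flag} and~\ref{lem:flip} give (4)$\Rightarrow$(1).

For (3)$\Rightarrow$(4), it suffices by Lemma~\ref{lem:cubic} to show that an obstructing triangle $\uu^1,\uu^2,\uu^3$ is a cubic obstruction. Since $\ell(\uu^i+\uu^j)=2$, a nontrivial decomposition of $\uu^i+\uu^j$ has two terms. Their midpoint lies on the edge $\uu^i\uu^j$ of $\conv(H\setminus\{0\})$, so both terms lie on that edge. This gives (a). In any triangulation, the canonical decomposition of $\uu^1+\uu^2+\uu^3$ has at least three terms. It is not the given one, because the triangle is missing. This gives (b).
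\end{proof}

\section{Three Variables in Large Degree}

In this section $n=3$, $W=w_1+w_2+w_3$, and $L=\{\alpha\in\ZZ^3:e\mid\ww\cdot\alpha\}$. The index of $L$ in $\ZZ^3$ is at most $e$, with equality if $\ww$ is primitive. Let $\uu^1,\uu^2,\uu^3$ be an obstructing triangle of $H_e$, let $r$ be the index in $L$ of the sublattice it generates, and put $k_i=\kappa(\uu^i)\geq1$.

\begin{lemma}\label{lem:shape}
After renumbering the $\uu^i$, the following holds whenever $\{i,j,l\}=\{1,2,3\}$. There is a basis $\vv^i,\uu^j,\uu^l$ of $L$ with $v^i_i\geq1$ and
\begin{equation}\label{eq:shape}
\uu^i=r\vv^i+\mu_{ij}\uu^j+\mu_{il}\uu^l,
\end{equation}
where $\mu_{ij}$ and $\mu_{il}$ are prime to $r$ and lie in $[2,r-1]$. In particular $r\geq3$, and
\begin{equation}\label{eq:dom}
u^i_i\geq r+2u^j_i+2u^l_i.
\end{equation}
\end{lemma}

\begin{proof}
Any two of the $\uu^i$ extend to a basis of $L$. So \eqref{eq:shape} holds for some $\vv^i$ with coefficients $\mu$ in $[0,r-1]$, and these are prime to $r$. Let $\cc=\sum\gamma_i\uu^i$ be a lattice point of $\Sigma$ with all $\gamma_i>0$. Concavity of $\ell$ gives $\sum\gamma_i\leq1$. The coefficient of $\uu^j$ in $\cc$, with respect to the basis $\vv^i,\uu^j,\uu^l$, is the positive integer $\gamma_i\mu_{ij}+\gamma_j$. Hence $\mu_{ij}\geq2$.

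By (a), $\uu^j+\uu^l-\cc$ has a negative coordinate. In that coordinate $\uu^i$ exceeds $\uu^j+\uu^l$, since $\sum\gamma_i\leq1$. Different $i$ give different coordinates, so we may renumber to get $u^i_i>u^j_i+u^l_i$ for all $i$. Then \eqref{eq:shape} shows that the $j$-th and $l$-th coordinates of $-\vv^i$ are positive. The point $\vv^i+\uu^j+\uu^l$ lies in the interior of the cone on the triangle, and hence in $H_e$. By (a), $-\vv^i\notin H_e$. Therefore $v^i_i\geq1$.
\end{proof}

Say that the triangle is \emph{located at $x_i$} if $u^i_i=\max\{u^1_1,u^2_2,u^3_3\}$.

\begin{lemma}\label{lem:large}
Suppose $e\geq12W^2$ and the triangle is located at $x_3$. Let $s_1,s_2$ be the first two coordinates of $\uu^1+\uu^2+\uu^3$. Then
\[
w_1s_1+w_2s_2<12W^2,\qquad\kappa(\vv^3)\geq0,\qquad k_3\geq2(k_1+k_2),\qquad w_3\geq12.
\]
\end{lemma}

\begin{proof}
Let $U$ be the matrix with columns $\uu^i$, so $|\det U|\leq re$. Divide each row by its diagonal entry. By \eqref{eq:dom} the result has all eigenvalues within $1/2$ of $1$, so $u^1_1u^2_2u^3_3\leq8re$. Also $e\leq\ww\cdot\uu^3\leq Wu^3_3$. Thus $u^1_1u^2_2\leq8rW$. Both factors are at least $r$, so both are at most $8W$. By \eqref{eq:dom} again, $s_1,s_2\leq12W$, which gives the first claim.

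By \eqref{eq:shape}, $v^3_1>-s_1$ and $v^3_2>-s_2$. Since $v^3_3>0$, the integer $\kappa(\vv^3)$ exceeds $-1$. Applying $\kappa$ to \eqref{eq:shape} then gives $k_3\geq2(k_1+k_2)\geq4$.

Let $U'$ be $U$ with its last row replaced by $(k_1,k_2,k_3)$. Then $\det U'=(w_3/e)\det U\leq rw_3$. Subtracting $r$ from either of the first two diagonal entries of $U'$ leaves that row diagonally dominant. A diagonally dominant matrix with nonnegative diagonal has nonnegative determinant. Expanding by linearity in the first two rows therefore gives $\det U'\geq r^2k_3$. Hence $w_3\geq rk_3\geq12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Suppose $e\geq12W^2$ and $S^{(e)}$ is not nonstandard Koszul. Theorem~\ref{thm:B} gives an obstructing triangle, say located at $x_3$, and it is a cubic obstruction. By Lemmas~\ref{lem:large} and~\ref{lem:local}, it is a cubic obstruction in $N_\epsilon$ for $\epsilon=e\bmod w_3$. By the same lemmas it gives one in $H_{e'}$ for every $e'\geq12W^2$ in this residue class. The last assertion follows from Theorem~\ref{thm:B}.
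\end{proof}

A small relation on $\ww$ leaves little room for an obstructing triangle.

\begin{lemma}\label{lem:small}
In the setting of Lemma~\ref{lem:large}, let $\bb=(p,q,s)$ be a relation on $\ww$ with $|p|,|q|\in\cC$. Then either $pq<0$ and $|p|,|q|\geq3$, or $pq>0$ and $|p|,|q|\geq2$. If $p=q=2$ and $\ww$ is primitive, then $r$ is odd and $w_3=2r(k_1+k_2)$.
\end{lemma}

\begin{proof}
We have $\bb\in L$ and $\kappa(\bb)=0$. After a change of sign, $\bb=X\uu^1+Y\uu^2-Z\vv^3$ with integers $X,Y$ and $Z\geq0$. Then
\[
r\bb=I\uu^1+I'\uu^2-Z\uu^3,\qquad I=rX+\mu_{31}Z,\qquad I'=rY+\mu_{32}Z.
\]
Taking first coordinates and using \eqref{eq:shape} for $\uu^1$ gives
\begin{equation}\label{eq:p}
rp=Irv^1_1+(I\mu_{12}+I')u^2_1+(I\mu_{13}-Z)u^3_1.
\end{equation}
Since $Zk_3=Ik_1+I'k_2$, we have $Z\leq\max\{|I|,|I'|\}/2$. If $|I|\geq|I'|$, then no term on the right of \eqref{eq:p} has sign opposite to $I$, so $|I|\leq|p|\leq6$. If $|I'|\geq|I|$, the same argument applies to $q$. Thus $|I|,|I'|\leq6$. There are three cases.

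\emph{Case 1: $Z=0$.} Then $Xk_1+Yk_2=0$, so $XY<0$. Also $|X|,|Y|\leq6/r\leq2$. By \eqref{eq:dom}, $p=Xu^1_1+Yu^2_1$ has the sign of $X$ and $|p|\geq r\geq3$. Likewise $q$ has the sign of $Y$ and $|q|\geq3$.

\emph{Case 2: $Z>0$ and $(X,Y)\neq(0,0)$.} Since $Xk_1+Yk_2=Z\kappa(\vv^3)\geq0$, we may assume by symmetry that $X\geq1$. Now $rX+\mu_{31}Z\leq6$, where $2\leq\mu_{31}<r$ and $\mu_{31}$ is prime to $r$. This forces $r=3$ and $X=Z=1$, and then every $\mu_{ij}$ equals $2$. So $I=5$ and $I'=3Y+2$, whence $Y\geq-2$. Equation \eqref{eq:p} becomes
\[
p=5v^1_1+(4+Y)u^2_1+3u^3_1.
\]
Thus $p=5$ or $p\geq7$, a contradiction.

\emph{Case 3: $\bb=-Z\vv^3$.} By \eqref{eq:shape} and \eqref{eq:dom},
\[
-rv^3_1=\mu_{31}u^1_1+\mu_{32}u^2_1-u^3_1\geq r\mu_{31},
\]
with equality only if $(u^1_1,u^2_1,u^3_1)=(r,0,0)$. So $p\geq Z\mu_{31}\geq2$, and likewise $q\geq Z\mu_{32}\geq2$. Suppose $p=q=2$. Then $\mu_{31}=\mu_{32}=2$, so $r$ is odd, and the first two rows of $U'$ are $(r,0,0)$ and $(0,r,0)$. Since $\kappa(\vv^3)=0$, we also have $k_3=2(k_1+k_2)$. For primitive $\ww$ this gives $rw_3=\det U'=2r^2(k_1+k_2)$.
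\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
No two entries of the relation $(p,q,-s)$ satisfy either alternative in Lemma~\ref{lem:small}. So for $e\geq12W^2$ no obstructing triangle is located at any variable, and Theorem~\ref{thm:B} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}: the good triples]
A bad triple has an obstructing triangle for some $e\geq12W^2$. Lemma~\ref{lem:large} shows that one of its weights is at least $12$, which proves (2). If the triple is $(a,b,2a+2b)$, apply Lemma~\ref{lem:small} to the relation $(2,2,-1)$. The triangle must be located at $x_3$, and $a+b=r(k_1+k_2)$ with $r\geq3$ odd and $k_1+k_2\geq2$. So $a+b$ is neither a prime nor a power of two.
\end{proof}

\section{Density of Counterexamples}

Let $n\geq3$. Multiplying $\ww$ by $g$ replaces $H_e$ by $H_{e/\gcd(e,g)}$, so it does not affect whether $\ww$ is good. Any three entries of a good vector form a good triple, because by Theorem~\ref{thm:B} every failure in three variables comes from a cubic obstruction. Put
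\[
\Lambda=\{(p,q)\in\ZZ^2: w_3\mid pw_1+qw_2\}.
\]
Projection identifies the lattice of vectors orthogonal to $(w_1,w_2,w_3)$ with $\Lambda$. If this triple is primitive, then $\xi\mapsto\epsilon=w_1\xi_1+w_2\xi_2$ identifies $\ZZ^2/\Lambda$ with $\ZZ/w_3$, and
\begin{equation}\label{eq:Leps}
L_\epsilon=(\Lambda\times0)+\ZZ(\xi,1).
\end{equation}
We treat separately the cases where $\Lambda$ does not and does contain a short vector.

The first case uses the equidistribution of expanding horospheres, in the following form \cite[Theorem~2.2]{KW08}, \cite[Theorem~1.2]{KM12}. Let $\mathcal X$ be the space of unimodular lattices in $\RR^3$, with its invariant probability measure. For $\xi\in\RR^2$ let $u_\xi(y,k)=(y+k\xi,k)$, and let $g_t=\diag(t,t,t^{-2})$. Then for all $L\in\mathcal X$, $f\in L^1(\RR^2)$, and $F\in C_c(\mathcal X)$,
\begin{equation}\label{eq:equi}
\lim_{t\to\infty}\int_{\RR^2}f(\xi)F(g_tu_\xi L)\,d\xi=\int_{\RR^2}f\int_{\mathcal X}F.
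\end{equation}

\begin{proposition}\label{prop:noshort}
For each $\delta>0$ there is $K$ with the following property. If $\Lambda\cap[-K,K]^2=\{0\}$, then the set of $e$ for which $S^{(e)}$ is nonstandard Koszul has upper density at most $\delta$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of lattices in $\RR^3$ having a basis $\uu^1,\uu^2,\cc$ such that these vectors and $\uu^3=3\cc-\uu^1-\uu^2$ have positive coordinates and satisfy \eqref{eq:config} strictly. This set is open and invariant under positive diagonal matrices. It is nonempty, as the basis $(7,1,1),(1,7,1),(3,3,3)$ shows.

For $B\in\mathrm{GL}_2(\RR)$ and $\theta\in\TT^2=\RR^2/\ZZ^2$, put
\[
L(B,\theta)=(B\ZZ^2\times0)+\ZZ(B\theta,1)=u_{B\theta}(B\ZZ^2\times\ZZ).
\]
For fixed $B$, we claim that $L(B,\theta)\in\Omega$ for almost every $\theta$. Rescale $B\ZZ^2\times\ZZ$ to be unimodular. In \eqref{eq:equi}, take for $F$ a nonzero nonnegative function supported in $\Omega$, and for $f$ the indicator function of any bounded measurable set of $\xi$ with $u_\xi L\notin\Omega$. The left side is zero, so that set is null. This proves the claim.

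Suppose the proposition fails for some $\delta$. Then there are counterexamples with lattices $\Lambda_\nu$ that meet $[-\nu,\nu]^2$ only in $0$. Enlarge this square to a maximal box $[-X,X]\times[-Y,Y]$ with no nonzero point of $\Lambda_\nu$ in its interior, and put $D_\nu=\diag(1/X,1/Y)$. The lattice $D_\nu\Lambda_\nu$ has no nonzero point in $(-1,1)^2$. By maximality it has independent points $(1,s)$ and $(t,1)$ with $|s|,|t|<1$. By Mahler's compactness criterion, after passing to a subsequence we may write $\Lambda_\nu=B_\nu\ZZ^2$ with $D_\nu B_\nu\to B\in\mathrm{GL}_2(\RR)$.

Choose an open set $O\subset\TT^2$ of measure greater than $1-\delta$ such that $L(B,\theta)\in\Omega$ for all $\theta$ in its closure. Since $\Omega$ is open and invariant under diagonal scaling, for large $\nu$ we have $L(B_\nu,\theta)\in\Omega$ for all $\theta\in O$.

For the $\nu$-th counterexample let $g=\gcd(w_1,w_2,w_3)$ and $m=w_3/g$. Form the lattices $L_\epsilon$, for $\epsilon\in\ZZ/m$, from the primitive triple $(w_1,w_2,w_3)/g$, which has the same $\Lambda$. By \eqref{eq:Leps}, $L_\epsilon=L(B_\nu,\theta(\epsilon))$, where $\theta(\epsilon)=B_\nu^{-1}\xi$ defines a homomorphism $\ZZ/m\to\TT^2$. If $\gcd(e,g)=d$, the relevant residue is $\epsilon=e/d$. As $e$ varies with $d$ fixed, this residue is uniformly distributed on the set $A_d$ of classes prime to $\gcd(m,g/d)$.

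Fix a nontrivial character of $\TT^2$, given by a row vector $l\in\ZZ^2$. The vector $lB_\nu^{-1}=l(D_\nu B_\nu)^{-1}D_\nu$ is nonzero and tends to $0$. So the induced character of $\ZZ/m$ has order $o_\nu\to\infty$. Its mean over $A_d$ has absolute value at most $1/\varphi(o_\nu)$, where $\varphi$ is Euler's function. Indeed, by the Chinese remainder theorem the mean is a product of local means. A character of prime power order $o>1$ has mean $0$ over all residues, and mean $0$ or $-1/\varphi(o)$ over the units.

By Weyl's criterion, the sets $\theta(A_d)$ become equidistributed in $\TT^2$, uniformly in $d$. So for large $\nu$ and every $d$, a proportion greater than $1-\delta$ of the $\epsilon\in A_d$ have $L_\epsilon\in\Omega$. By Lemmas~\ref{lem:cubic}--\ref{lem:config}, $S^{(e)}$ is not nonstandard Koszul for all large $e$ that give such a residue. This is a contradiction.
\end{proof}

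The set $\cC$ enters the second case because $1,2,3,4,6$ are the positive integers $p$ with $\varphi(p)\leq2$.

\begin{proposition}\label{prop:short}
Fix $(p,q)\in\ZZ^2$ with $|p|\notin\cC$. If $(w_1,w_2,w_3)$ is primitive, $(p,q)$ is a primitive vector of $\Lambda$, and $w_3$ is large enough in terms of $p$ and $q$, then $\ww$ is bad.
\end{proposition}

\begin{proof}
Assume $p>0$. Since $\varphi(p)>2$, there is $i$ prime to $p$ with $1<i<p/2$. Put $j=\lceil p/i\rceil$, so that $j\geq3$ and $0<ji-p<i$. Fix integers $\sigma,\tau$ with $\sigma i+\tau p=1$. All implied constants below depend only on $p$ and $q$.

Extend $(p,q)$ to a basis of $\Lambda$ by a vector $(A,Y)$ with $pY-qA=w_3$. Choose $s\in[1,p]$ with $s\equiv-iA\pmod p$. After adding a multiple of $(p,q)$ to $(A,Y)$, we may assume $A=-s\sigma$. Then $Y=w_3/p+O(1)$. The integer solutions of $(s+1)\nu-s\eta=Y$ are $(\nu,\eta)=(Y,Y)+t(s,s+1)$ with $t\in\ZZ$. Choose one with $\nu=(p-\frac12)\eta+O(1)$. Then $\eta\to\infty$ as $w_3\to\infty$. Put
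\[
\bb=(p,q,0),\qquad\hh=(\sigma,\eta,s+1),\qquad\uu^2=(0,\nu,s).
\]
We have $(s+1)\uu^2-s\hh=(A,Y,0)$, and $\hh-\uu^2$ has last coordinate $1$. By \eqref{eq:Leps}, these three vectors generate some $L_\epsilon$. Now put
\begin{align*}
\cc&=i\hh+\tau\bb=\bigl(1,\ i\eta+O(1),\ i(s+1)\bigr),\\
\uu^3&=p\hh-\sigma\bb-\uu^2=\bigl(0,\ \tfrac12\eta+O(1),\ p(s+1)-s\bigr),\\
\uu^1&=j\cc-\uu^2-\uu^3=\bigl(j,\ (ji-p)\eta+O(1),\ (ji-p)(s+1)\bigr).
\end{align*}
Since $\sigma i+\tau p=1$, the vectors $\cc,\uu^2,\uu^3$ also generate $L_\epsilon$. For large $\eta$ all four lie in $N_\epsilon$, and \eqref{eq:config} holds because $ji-p\leq i-1$. Lemmas~\ref{lem:cubic}--\ref{lem:config} show that $\ww$ is bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
Let $w_1\leq w_2\leq w_3$ be primitive and good. Proposition~\ref{prop:noshort} with $\delta=1/2$ gives a primitive relation $(p,q,s)$ with $|p|,|q|\leq K$, and hence $|s|\leq2K$. There are finitely many such vectors. If $w_3$ is large, Proposition~\ref{prop:short} shows that $|p|\in\cC$, and by symmetry $|q|\in\cC$. If $s\neq0$, then $w_2\geq w_3/12$ is also large. Applying Proposition~\ref{prop:short} to the triple $(w_3,w_1,w_2)$ then gives $|s|\in\cC$.
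\end{proof}

For the lower bound in Theorem~\ref{thm:E} we need to repeat weights. The proof is a sorting argument like those used for ordinary Veronese rings \cite{ERT94,Stu96}.

\begin{lemma}\label{lem:repeat}
Let $S'=S[x_{n+1}]$ with $\deg(x_{n+1})=w_n$. If the ideal $J$ for $S^{(e)}$ has a quadratic Gr\"obner basis, then so does the ideal $J'$ for $S'^{(e)}$.
\end{lemma}

\begin{proof}
Let $\rho\colon S'\to S$ send $x_{n+1}$ to $x_n$ and fix the other variables. For a monomial $f$ of $S'^{(e)}$, every factorization of $\rho(f)$ in $S^{(e)}$ lifts to one of $f$. So $\rho$ preserves $\ord$, and $\Gamma'=\rho^{-1}(\Gamma)$. Order $\Gamma'$ first by a fixed total order on the images in $\Gamma$, and then by the exponent of $x_{n+1}$. Write each monomial of $R'$ as a list $f_1\leq\cdots\leq f_d$. Compare monomials first by their images in $R$, using the given order, and then by comparing these lists lexicographically. This is a monomial order, the second comparison being the reverse lexicographic one.

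By \eqref{eq:std}, a monomial is standard exactly when its image is standard and the copies of $x_n$ are placed as early in the list as possible. The second condition says that there are no $i<j$ with $x_{n+1}\mid f_i$ and $x_n\mid f_j$. Both conditions can be checked on quadratic divisors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
For (3), number the three weights so that $w_3$ is the largest. A nonzero point of $\Lambda\cap[-K,K]^2$ gives a relation of height at most $2K$. So Proposition~\ref{prop:noshort} proves (3) with $D(\delta)=2K$. In particular, any three entries of a good vector have a relation of height at most $D=D(1/2)$.

For (1), let $\ww$ be good and choose such a relation for each set of three coordinates. Let $V\subset\RR^n$ be the subspace these relations define. It contains $\ww$, and there are only finitely many possibilities for it. Its projection to any three coordinates fails to be surjective, so $\dim V\leq2$. Hence $V$ contains at most $N^2$ integer points of $[1,N]^n$, which gives the upper bound. Conversely, every triple $(b,a,a)$ is good by Theorem~\ref{thm:D}(2). By Theorem~\ref{thm:B} and Lemma~\ref{lem:repeat}, so is $(b,a,\dots,a)$. This gives $N^2$ good vectors.

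For (2), suppose first that every pair $(w_1,w_i)$ has a relation of height at most $D$. Then the weights take at most $D^2$ values. Otherwise, say $(w_1,w_2)$ has no such relation. For each $i\geq3$, the relation on $(w_1,w_2,w_i)$ then has nonzero last entry, so it determines $w_i$. This leaves at most $(2D+1)^3$ possibilities for $w_i$.
\end{proof}

\begin{thebibliography}{CFH+26}

\bibitem[Bac86]{Bac86} J.~Backelin, \emph{On the rates of growth of the homologies of Veronese subrings}, Lecture Notes in Math. 1183, Springer, 1986, 79--100.

\bibitem[BR26]{BR26} M.~Banks and R.~Ramkumar, \emph{Varieties of minimal degree in weighted projective space}, arXiv:2604.17735.

\bibitem[Bru26]{Bru26} J.~Bruce, \emph{Eventual nonstandard Koszulness fails for Veronese subrings of weighted polynomial rings}, arXiv:2608.23913.

\bibitem[BGT97]{BGT97} W.~Bruns, J.~Gubeladze, and N.~V.~Trung, \emph{Normal polytopes, triangulations, and Koszul algebras}, J. Reine Angew. Math. 485 (1997), 123--160.

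\bibitem[CFH+26]{CFH26} B.~Chase, L.~Fiorindo, T.~Holleben, E.~Marangone, T.~T.~Nguyen, A.~Seceleanu, and S.~Singh, \emph{Weighted Veronese rings via convex semigroups}, arXiv:2603.12441.

\bibitem[CDR13]{CDR13} A.~Conca, E.~De~Negri, and M.~E.~Rossi, \emph{Koszul algebras and regularity}, in Commutative Algebra, Springer, 2013, 285--315.

\bibitem[DM25]{DM25} C.~Davis and B.~Martinova, \emph{The Koszul property for truncations of nonstandard graded polynomial rings}, arXiv:2503.17541.

\bibitem[ERT94]{ERT94} D.~Eisenbud, A.~Reeves, and B.~Totaro, \emph{Initial ideals, Veronese subrings, and rates of algebras}, Adv. Math. 109 (1994), 168--187.

\bibitem[Ger06]{Ger06} O.~N.~German, \emph{Klein polyhedra and relative minima of lattices}, Math. Notes 79 (2006), 505--510.

\bibitem[HRW98]{HRW98} J.~Herzog, V.~Reiner, and V.~Welker, \emph{The Koszul property in affine semigroup rings}, Pacific J. Math. 186 (1998), 39--65.

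\bibitem[KM12]{KM12} D.~Kleinbock and G.~Margulis, \emph{On effective equidistribution of expanding translates of certain orbits in the space of lattices}, in Number Theory, Analysis and Geometry, Springer, 2012; arXiv:math/0702433.

\bibitem[KW08]{KW08} D.~Kleinbock and B.~Weiss, \emph{Dirichlet's theorem on Diophantine approximation and homogeneous flows}, J. Mod. Dyn. 2 (2008), 43--62.

\bibitem[Koe93]{Koe93} R.~J.~Koelman, \emph{A criterion for the ideal of a projectively embedded toric surface to be generated by quadrics}, Beitr\"age Algebra Geom. 34 (1993), 57--62.

\bibitem[MNO03]{MNO03} R.~Mori, A.~Nakamoto, and K.~Ota, \emph{Diagonal flips in Hamiltonian triangulations on the sphere}, Graphs Combin. 19 (2003), 413--418.

\bibitem[Stu96]{Stu96} B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
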